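# Mass lumping of arbitrary order for conforming finite elements on simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend vertex mass lumping to the standard Lagrange, Nédélec, Raviart–Thomas and Brezzi–Douglas–Marini (BDM) spaces of every degree, on simplicial meshes in every dimension. No enrichment is needed, and the inverse mass matrix is a sum of independent vertex blocks. This yields multipoint flux methods, Hodge Laplace methods with local coderivatives, and explicit, spectrally correct Maxwell schemes, all of arbitrary order.

## 1. The problem and the results

The multipoint stress method [1], like the multipoint flux methods [2, 3], rests on one idea. The unknowns of a lowest-order BDM field are attached to mesh vertices, and the $L^2$ inner product is replaced by one that does not couple different vertices. The mass matrix can then be inverted vertex by vertex. Mixed methods become sparse positive definite systems, and time stepping becomes explicit.

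**Problem.** Can this be done at every order of accuracy, for conforming $H(\mathrm{div})$ and $H(\mathrm{curl})$ elements on simplicial meshes?

### Best previous results

- **Order one** is due to Brezzi, Fortin and Marini [2] and Wheeler and Yotov [3] for Darcy flow. Lee and Winther [4] extended it to differential forms in all dimensions.
- **Order two** was proved by Egger and Radu for Darcy flow in two and three dimensions [5] and for Maxwell's equations on tetrahedra [6]. The latter modifies an enriched element of Elmkies and Joly [7].
- **All orders** are known on quadrilateral, hexahedral and cubical meshes [8, 9].
- **Scalar elements** with diagonal mass matrices are found degree by degree, using enrichment [10, 11]. On the standard higher-degree triangular spaces, no diagonal mass matrix is exact for polynomials of one degree less [12].

Discontinuous Galerkin, dual cell [13] and broken-space methods [14] obtain locality at high order by leaving the conforming spaces. Sparse approximate inverses on the conforming spaces are available as preconditioners [15]. In April 2026, the authors of [13] wrote of the simplicial lumping schemes that "no general recipe is available to extend these methods to arbitrary order of convergence".

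### What is new

We answer the problem affirmatively for every dimension $n$, form degree $0\le k<n$ and polynomial degree $r\ge1$.

1. There is a lumped mass matrix $M_h$ on the standard space $\mathcal P_r\Lambda^k$ whose inverse is a sum of vertex blocks. For piecewise constant coefficients it satisfies
$$M\le M_h\le(2+n/r)M,$$
where $M$ is the exact mass matrix. The bound is independent of element shape, anisotropy and coefficient jumps (Theorem 1).
2. The Hodge Laplacian has a conforming method of order $r$ with a local coderivative. In particular, there is a multipoint flux method of order $r$ with the same cell stencil as the lowest-order one (Theorem 2).
3. Lumping creates no spurious eigenvalues and retains the eigenvalue rate $h^{2r}$ (Theorem 3).
4. The leapfrog scheme for Maxwell's equations and scalar waves is explicit and has error $O(h^r+\Delta t^2)$. Its stability limit is at least that of the exact mass matrix (Theorem 4).
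5. Locality and these rates carry over to Raviart–Thomas and first-kind Nédélec elements (Theorem 5).
6. For $r\ge n+1$ there is a locking-free multipoint stress method of order $r$ with exactly symmetric stress (Theorem 6).

**Borrowed ideas.** Mass blocks weighted by a partition of unity appear in Schweitzer's lumping for partition of unity methods [17]. For scalar Lagrange elements with unit coefficient, the local operator in Theorem 1, its exactness on degree $r-1$, and the constant $2+n/r$ are due to Diening, Storn and Tscherpel [16]. They used it to study the stability of the $L^2$ projection. We extend it to fields with tangential or normal continuity and tensor coefficients, and use it to define the discretization. Section 6 extends a lowest-order reduction of Egger and Radu [18].

**Scope.** The vertex blocks are not diagonal, and their size grows with $r$. I make no claim about run time compared with discontinuous Galerkin methods. For $k\ge1$ the $L^2$ order proved is $r$. This is optimal for the first-kind spaces and, as in [3], one below best approximation in $\mathcal P_r\Lambda^k$.

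## 2. The lumped inner product

Let $\Omega\subset\mathbb R^n$ be a bounded connected Lipschitz polyhedron with a conforming simplicial mesh of size $h$. Let $H$ be the space of $L^2$ $k$-forms whose exterior derivative is in $L^2$. We allow either no boundary condition or zero trace on $\partial\Omega$, and make the same choice for all spaces.

Let $V_m\subset H$ consist of the piecewise polynomials of degree at most $m$. Membership in $V_m$ is expressed by *facet conditions*: the trace is single-valued on interior facets, and zero on boundary facets if the boundary condition is imposed. For $k=0,1,n-1$, the space $V_r$ is the Lagrange, second-kind Nédélec and BDM space, with $d=\operatorname{grad},\operatorname{curl},\operatorname{div}$.

This section uses only one property of the trace: it is restriction to the facet followed by a constant linear map.

Let $A(x)$ be a bounded, measurable, symmetric, uniformly positive definite coefficient. Put
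$$(v,w)=\int_\Omega Av\cdot w,\qquad \|v\|^2=(v,v).$$
Choose $\kappa\ge1$ such that on each element $T$ some constant matrix $A_T$ satisfies $A_T\le A\le\kappa A_T$. For piecewise constant $A$ take $\kappa=1$. Define
$$\gamma=\kappa\Big(1+\frac nr\Big),\qquad \eta(f)=\min\{\|f-w-w_0\|:\ w\in V_{r-1},\ w_0\text{ piecewise constant}\}.$$
Then $\eta$ is a seminorm on $L^2$, and $\eta(f)\le\|f\|$.

For a vertex $a$, let $\varphi_a$ be its hat function. We have
$$\sum_a\varphi_a=1,\qquad \sum_a\varphi_a(x)(a-x)=0.\tag{1}$$
Let $U_a$ consist of the piecewise polynomial $k$-forms of degree at most $r-1$, defined on the elements containing $a$, that satisfy the facet conditions on the facets containing $a$. Since $\varphi_a$ vanishes on all other facets, $\varphi_aU_a\subset V_r$. Give $U_a$ the inner product
$$(s,t)_a=\int\varphi_a\,As\cdot t.$$

A *splitting* of $v\in V_r$ is a family $v_a\in U_a$ with $v=\sum_a\varphi_av_a$.

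**Lemma 1.** For $v\in V_r$ define, elementwise and componentwise,
$$D_av=v+\tfrac1r\,(a-x)\cdot\nabla v.$$
Then $(D_av)_a$ is a splitting of $v$, and for every piecewise constant $w_0$,
$$\sum_a\|D_av\|_a^2\le\|v\|^2+\gamma\|v-w_0\|^2.$$

*Proof.* Expand $v|_T$ in powers of $x-a$. The operator $D_a$ multiplies the homogeneous part of degree $j$ by $1-j/r$, so $D_av$ has degree at most $r-1$.

On a facet containing $a$, the vector $a-x$ is tangential. Hence $D_a$ commutes with the trace on that facet, and $D_av\in U_a$.

By (1), $\sum_a\varphi_aD_av=v$. Write $|\xi|_A^2=A\xi\cdot\xi$. Again by (1), the cross terms cancel pointwise in the expansion
$$\sum_a\varphi_a|D_av|_A^2=|v|_A^2+\frac1{r^2}\sum_a\varphi_a|(a-x)\cdot\nabla v|_A^2.\tag{2}$$

For scalar polynomials on $T$, consider
$$b(p,q)=\int_T G\nabla p\cdot\nabla q,\qquad G=\sum_a\varphi_a(a-x)(a-x)^{\mathsf T}=\sum_a\varphi_a\,aa^{\mathsf T}-xx^{\mathsf T}.$$
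Each field $\varphi_a(a-x)$ has zero normal component on $\partial T$. Therefore $b(p,q)=\int_T(Lp)q$ with $Lp=-\operatorname{div}(G\nabla p)$.

The matrix $G+xx^{\mathsf T}$ is affine in $x$. So for $p$ homogeneous of degree $j$,
$$Lp=j(j+n)p+\text{terms of lower degree}.$$
Thus $L$ is a symmetric operator on the polynomials of degree at most $r$, with largest eigenvalue $r(r+n)$. This gives $b(p,p)\le r(r+n)\int_Tp^2$.

Apply this to the components of $A_T^{1/2}(v-w_0)$ and use $A_T\le A\le\kappa A_T$. The integral over $T$ of the last term in (2) is at most $\gamma\int_T|v-w_0|_A^2$. Sum over $T$. ∎

**Definition.** The lumped norm on $V_r$ is
$$\|v\|_h^2=\min\Big\{\sum_a\|v_a\|_a^2:\ (v_a)\text{ is a splitting of }v\Big\}.\tag{3}$$

This is a quotient norm of the Hilbert space $\bigoplus_aU_a$. The minimal splitting is the one orthogonal to all splittings of zero. The associated inner product is $(v,w)_h=\sum_a(v_a,w_a)_a$, where $(v_a)$ is minimal and $(w_a)$ is any splitting of $w$. Denote the lumping error by
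$$c(v,w)=(v,w)_h-(v,w).$$

**Theorem 1.** The following hold on every simplicial mesh.

**(a) Local inversion.** Let $\ell$ be a linear functional on $V_r$. The solution of $(v,w)_h=\ell(w)$ for all $w\in V_r$ is
$$v=\sum_a\varphi_as_a,\qquad\text{where } s_a\in U_a,\quad (s_a,t)_a=\ell(\varphi_at)\quad\forall t\in U_a.\tag{4}$$

**(b) Exactness.** $c(v,w)=0$ for all $v\in V_r$ and $w\in V_{r-1}$.

**(c) Stability and accuracy.** $0\le c(v,v)\le\gamma\,\eta(v)^2$ for all $v\in V_r$. In particular,
$$\|v\|^2\le\|v\|_h^2\le(1+\gamma)\|v\|^2.$$

*Proof.* (a) For any splitting $(w_a)$ of $w$,
$$\sum_a(s_a,w_a)_a=\sum_a\ell(\varphi_aw_a)=\ell(w).$$
Taking $w=0$ shows that $(s_a)$ is the minimal splitting of $v$. The identity then reads $(v,w)_h=\ell(w)$.

(b) Take $\ell=(w,\cdot)$. The restriction of $w$ to the patch of $a$ lies in $U_a$ and solves the local problem in (4). So (4) returns $w$, which means $(w,\cdot)_h=(w,\cdot)$.

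(c) By convexity, $|v|_A^2\le\sum_a\varphi_a|v_a|_A^2$ for every splitting. Hence $c(v,v)\ge0$. For $w\in V_{r-1}$, part (b) and Lemma 1 give
$$c(v,v)=c(v-w,v-w)\le\gamma\|v-w-w_0\|^2.$$
Minimize over $w$ and $w_0$. ∎

Write $|v|_c=c(v,v)^{1/2}$. We will repeatedly use
$$|c(v,w)|\le|v|_c|w|_c,\qquad |v|_c\le\sqrt\gamma\,\eta(v),\qquad |v|_c\le\|v\|_h.\tag{5}$$

**Matrix form.** Let $M_a$ be the Gram matrix of a basis of $U_a$, and let $E_a$ be the matrix of the map $t\mapsto\varphi_at$ from $U_a$ to $V_r$. Then (4) says
$$M_h^{-1}=\sum_aE_aM_a^{-1}E_a^{\mathsf T}.\tag{6}$$
The standard degrees of freedom are moments of traces on subsimplices. Those of $\varphi_at$ vanish on every subsimplex not containing $a$. So $M_h^{-1}$ couples two degrees of freedom only if their subsimplices share a vertex. The matrix $M_h$ itself is never needed.

**Two classical cases.** Let $A$ be piecewise constant.

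- For $r=1$, the only splitting is $v_a|_T=v|_T(a)$. Thus (3) is the vertex rule of [2–4].
- For $n=1$, (3) is the $(r+1)$-point Gauss–Lobatto rule $Q$. Indeed, $Q$ is exact in degree $2r-1$, so $\sum_a\|v_a\|_a^2=Q(A\sum_a\varphi_av_a^2)\ge Q(Av^2)$. Equality holds when, on each interval, $v_a$ interpolates $v$ at the $r$ nodes where $\varphi_a\neq0$.

## 3. Local coderivatives and multipoint flux methods

On forms of degree above $k$, let $\langle\cdot,\cdot\rangle$ be the exact $L^2$ product, possibly with a fixed bounded, symmetric, uniformly positive weight. Its norm is $\|\cdot\|_0$. Let $Y=\mathcal P_r^-\Lambda^{k+1}$ be the standard first-kind space [19], which contains $dV_r$. Put
$$Z=\{v\in V_r:dv=0\},\qquad B=dV_r,\qquad \delta=\sup_{0\ne v\in Z^\perp}\frac{\eta(v)}{\|dv\|_0},$$
where $Z^\perp$ is the complement of $Z$ in $V_r$ with respect to $(\cdot,\cdot)$.

Inequalities with explicit constants hold on every mesh. Statements involving $C$, $O(\cdot)$ or $h\to0$ refer to fixed $r$, fixed coefficients and shape-regular meshes. For those we use three standard facts.

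- **(F1)** For $m\ge1$ and integers $1\le s\le m+1$, $\operatorname{dist}_{L^2}(f,V_m)\le Ch^s\|f\|_{H^s}$ whenever $f\in H^s$ satisfies the boundary condition. The spaces $\mathcal P_r^-\Lambda^j$ satisfy the same bound for $s\le r$ [19, 21].
- **(F2)** There are projections $\pi$ onto $V_r$ and $Y$ that commute with $d$ and are uniformly bounded in $L^2$ [19, 20].
- **(F3)** The set $\mathcal K=\{z\in H:z\perp\ker d,\ \|dz\|_0\le1\}$ is relatively compact in $L^2$ [22].

For $f\in H\cap H^r$ we have
$$\eta(f)\le Ch^r\|f\|_{H^r}.\tag{7}$$
This follows from (F1) if $r\ge2$, and from the elementwise Poincaré inequality if $r=1$.

**Lemma 2.** $\delta\to0$ as $h\to0$. If $\mathcal K$ is bounded in $H^1$, as it is for convex $\Omega$ and $A=I$, then $\delta\le Ch$.

*Proof.* Let $v\in Z^\perp$ with $\|dv\|_0=1$, and choose $z\in\mathcal K$ with $dz=dv$. By (F2), $v-\pi z\in Z$, so $v-\pi z$ is orthogonal to $z-v$. Hence $\|z-v\|\le\|z-\pi z\|$, and
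$$\eta(v)\le\eta(z)+C\operatorname{dist}_{L^2}(z,V_r).$$
The seminorms of $z$ on the right are uniformly bounded on $L^2$ and tend to zero pointwise. They therefore tend to zero uniformly on $\mathcal K$. They are also bounded by $Ch\|z\|_{H^1}$. ∎

Let $\mathcal H=\{q\in Y:dq=0,\ q\perp B\}$ be the space of discrete harmonic forms. The lumped mixed method for the Hodge Laplacian seeks $(\sigma_h,u_h,p_h)\in V_r\times Y\times\mathcal H$ with $u_h\perp\mathcal H$ and
$$\begin{aligned}(\sigma_h,\tau)_h&=\langle u_h,d\tau\rangle&&\forall\tau\in V_r,\\ \langle d\sigma_h,y\rangle+\langle du_h,dy\rangle+\langle p_h,y\rangle&=\langle f,y\rangle&&\forall y\in Y.\end{aligned}\tag{8}$$
Let $(\sigma_G,u_G,p_G)$ be the standard Galerkin solution [19], obtained with $(\cdot,\cdot)$ in place of $(\cdot,\cdot)_h$.

**Theorem 2.** Problem (8) has a unique solution. The discrete coderivative $u_h\mapsto\sigma_h$ is local: $\sigma_h|_T$ depends only on $u_h$ in the elements sharing a vertex with $T$. Moreover, $d\sigma_h=d\sigma_G$, $du_h=du_G$, $p_h=p_G$, and
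$$\|\sigma_h-\sigma_G\|\le\tfrac12\sqrt\gamma\,\eta(\sigma_G),\qquad \|u_h-u_G\|_0\le\gamma\,\delta\,\eta(\sigma_G).\tag{9}$$

*Proof.* Decompose $Y=B\oplus\mathcal H\oplus Y'$ orthogonally, so that $d$ is injective on $Y'$. Testing the second equation on the three summands determines $d\sigma_h$, $p_h$ and the $Y'$-component of $u_h$. None of these depends on the inner product on $V_r$.

The first equation with $\tau\in Z$ says that $\sigma_h$ is $(\cdot,\cdot)_h$-orthogonal to $Z$. Together with $d\sigma_h$, this determines $\sigma_h$. The rest of that equation determines the $B$-component of $u_h$. This proves unique solvability and the three equalities. Locality follows from (4) with $\ell(\tau)=\langle u_h,d\tau\rangle$.

Put $e=\sigma_h-\sigma_G\in Z$. Since $(\sigma_h,e)_h=0=(\sigma_G,e)$,
$$\|e\|^2=(\sigma_h,e)=-c(\sigma_h,e)\le|\sigma_h|_c\big(|\sigma_G|_c-|\sigma_h|_c\big).$$
Hence $|\sigma_h|_c\le|\sigma_G|_c$ and $\|e\|\le\frac12|\sigma_G|_c$. The first bound follows from (5).

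Next put $g=u_h-u_G\in B$, and take $\psi\in Z^\perp$ with $d\psi=g$. Since $(e,\psi)=0$,
$$\|g\|_0^2=(\sigma_h,\psi)_h-(\sigma_G,\psi)=c(\sigma_h,\psi)\le\gamma\,\eta(\sigma_G)\,\delta\|g\|_0.\qquad∎$$

If the exact field $\sigma$ lies in $H^r$, then (7) gives
$$\eta(\sigma_G)\le\|\sigma-\sigma_G\|+Ch^r\|\sigma\|_{H^r}.$$
So (8) inherits the $O(h^r)$ convergence of the Galerkin method in all variables and their exterior derivatives. When also $\delta\le Ch$, we get $\|u_h-u_G\|_0=O(h^{r+1})$.

**Darcy flow.** Take $k=n-1$, let $A$ be the inverse permeability, and prescribe zero boundary pressure. Then $V_r=\mathrm{BDM}_r$, $Y$ is the space of discontinuous polynomials of degree $r-1$, and $B=Y$. Define $s_a(y)\in U_a$ by
$$(s_a(y),t)_a=\langle y,\operatorname{div}(\varphi_at)\rangle\qquad\forall t\in U_a.$$
Then (8) becomes
$$\sum_a(s_a(u_h),s_a(y))_a=\langle f,y\rangle\quad\forall y\in Y,\qquad \sigma_h=\sum_a\varphi_as_a(u_h).$$
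This pressure system is symmetric and semidefinite, and it is definite by unique solvability. It couples two cells only if they share a vertex. The flux is $H(\mathrm{div})$-conforming, locally conservative and accurate to order $r$.

## 4. The spectrum

Let $\lambda_1^h\le\lambda_2^h\le\cdots$ be the positive eigenvalues of
$$\langle dv,dw\rangle=\lambda\,(v,w)_h\qquad\forall w\in V_r.$$
Let $\lambda_j^G$ and $\lambda_j$ be the positive Galerkin and exact eigenvalues, counted with multiplicity. For $n=3$ and $k=1$ this is the Maxwell cavity problem. Both discrete problems have kernel $Z$.

We use the standard Galerkin theory [19, §3.6; 23]. It gives $\lambda_j^G\to\lambda_j$. Suppose all eigenfunctions $v$ of $\lambda_j$ satisfy $v,dv\in H^r$. Then $|\lambda_j^G-\lambda_j|=O(h^{2r})$, and the $L^2$ gap between the exact eigenspace and the span of the corresponding Galerkin eigenfunctions is $O(h^r)$.

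**Theorem 3.** For every $j\le\dim B$,
$$0\le\frac1{\lambda_j^h}-\frac1{\lambda_j^G}\le\gamma\delta^2.\tag{10}$$
Hence $\lambda_j^h\to\lambda_j$ for every $j$, so there are no spurious eigenvalues. Under the regularity assumption above, $|\lambda_j^h-\lambda_j|=O(h^{2r})$.

*Proof.* For $g\in B$, let $Sg\in Z^\perp$ solve $dSg=g$. Define quadratic forms on $B$ by
$$q_G(g)=\min_{dv=g}\|v\|^2=\|Sg\|^2,\qquad q_h(g)=\min_{dv=g}\|v\|_h^2.$$
For either inner product, $d$ maps the orthogonal complement of $Z$ bijectively onto $B$. So the eigenvalues of these forms relative to $\|g\|_0^2$ are $\mu_j:=1/\lambda_j^G$ and $1/\lambda_j^h$.

By Theorem 1(c), the difference $q=q_h-q_G$ satisfies
$$0\le q(g)\le c(Sg,Sg)\le\gamma\,\eta(Sg)^2\le\gamma\delta^2\|g\|_0^2.$$
The min–max principle gives (10), and Lemma 2 gives convergence.

For the rate, let $l$ be the last index with $\lambda_l=\lambda_j$. Let $g_1,g_2,\dots$ be orthonormal eigenvectors of $q_G$, so that the $Sg_i$ are Galerkin eigenfunctions. Put $X=\operatorname{span}(g_j,\dots,g_l)$. The gap estimate and (7) give $\eta(Sg)\le Ch^r\|g\|_0$ on $X$. Hence $q(g)\le\alpha\|g\|_0^2$ on $X$, with $\alpha=O(h^{2r})$.

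For small $h$ we have $\mu_{l+1}+2\gamma\delta^2\le\mu_j$. Write any $g\perp g_1,\dots,g_{j-1}$ as $g'+g''$, with $g'\in X$ and $g''\perp X$. Since $q$ is nonnegative, $q(g)\le2q(g')+2q(g'')$. Thus
$$q_h(g)\le(\mu_j+2\alpha)\|g'\|_0^2+(\mu_{l+1}+2\gamma\delta^2)\|g''\|_0^2\le(\mu_j+2\alpha)\|g\|_0^2.$$
By min–max, $\mu_j\le1/\lambda_j^h\le\mu_j+2\alpha$. Combine this with the Galerkin rate. ∎

## 5. Explicit time stepping

Consider the wave equation
$$(u_{tt},v)+\langle du,dv\rangle=(f,v)\qquad\forall v\in H,\quad 0\le t\le t_*.$$
It is the acoustic equation for $k=0$ and Maxwell's equation for $k=1$, $n=3$. Put $t_m=m\Delta t$ and $\partial^2w^m=(w^{m+1}-2w^m+w^{m-1})/\Delta t^2$. The lumped leapfrog scheme is
$$(\partial^2u_h^m,v)_h+\langle du_h^m,dv\rangle=(f(t_m),v)\qquad\forall v\in V_r.\tag{11}$$
By (6), a step needs no global solve. Assume that for some fixed $\theta<1$,
$$\Delta t^2\|dv\|_0^2\le4\theta\|v\|_h^2\qquad\forall v\in V_r.\tag{12}$$
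Since $\|v\|\le\|v\|_h$, this follows from the same condition for the exact mass matrix.

Let $P$ be the orthogonal projection onto $V_r$ for the norm $\|v\|_H^2=\|v\|^2+\|dv\|_0^2$. Start with
$$u_h^0=Pu(0),\qquad u_h^1=P\big(u(0)+\Delta t\,u_t(0)+\tfrac12\Delta t^2u_{tt}(0)\big).$$

**Theorem 4.** Assume (12) and $u,du\in C^4([0,t_*];H^r)$.

**(a)** For $t_{m+1}\le t_*$,
$$\Big\|u_t(t_{m+1/2})-\frac{u_h^{m+1}-u_h^m}{\Delta t}\Big\|+\Big\|d\Big(u(t_{m+1/2})-\frac{u_h^{m+1}+u_h^m}2\Big)\Big\|_0\le C(h^r+\Delta t^2).$$
For $f=0$ the scheme conserves a nonnegative discrete energy.

**(b)** Suppose $k=0$ and the Aubin–Nitsche bound $\|w-Pw\|\le Ch\|w-Pw\|_H$ holds on $H$. Then
$$\|u(t_m)-u_h^m\|\le C(h^{r+1}+\Delta t^2).$$

*Proof.* **Stability.** Let $e^m\in V_r$ satisfy (11) with right-hand sides $\ell^m(v)$, where $|\ell^m(v)|\le R\|v\|_h$. Put $w^m=(e^{m+1}-e^m)/\Delta t$ and $\bar e^m=(e^{m+1}+e^m)/2$. By (12),
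$$\mathcal E^m:=\|w^m\|_h^2-\tfrac14\Delta t^2\|dw^m\|_0^2+\|d\bar e^m\|_0^2\ \ge\ (1-\theta)\|w^m\|_h^2+\|d\bar e^m\|_0^2.$$
Testing with $e^{m+1}-e^{m-1}$ gives
$$\mathcal E^m-\mathcal E^{m-1}=\Delta t\,\ell^m(w^m+w^{m-1})\le\frac{\Delta t\,R}{\sqrt{1-\theta}}\big(\sqrt{\mathcal E^m}+\sqrt{\mathcal E^{m-1}}\big).$$
This proves conservation when $\ell^m=0$. In general it gives
$$\sqrt{\mathcal E^m}\le\sqrt{\mathcal E^0}+t_*R/\sqrt{1-\theta}.\tag{13}$$

**Part (a).** Put $\rho=u-Pu$ and $e^m=u_h^m-Pu(t_m)$. By (F1) and (F2), $\rho$ and its first four time derivatives are $O(h^r)$ in $\|\cdot\|_H$. Since $\langle d\rho,dv\rangle=-(\rho,v)$ on $V_r$, the error satisfies (11) with
$$\ell^m(v)=(u_{tt}-\partial^2u+\partial^2\rho-\rho,\,v)-c(\partial^2Pu,v),$$
evaluated at $t_m$.

A second difference quotient is a weighted average of second derivatives. Hence $\|\partial^2\rho\|=O(h^r)$, and by (7),
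$$\eta(\partial^2Pu)\le\eta(\partial^2u)+\|\partial^2\rho\|=O(h^r).$$
Also $\|u_{tt}-\partial^2u\|_H=O(\Delta t^2)$. By (5), we may take $R=C(h^r+\Delta t^2)$.

The starting values give $e^0=0$ and $\|e^1\|_H=O(\Delta t^3)$, so $\sqrt{\mathcal E^0}=O(\Delta t^2)$. Now (13), the bounds on $\rho$, and Taylor's formula prove (a).

**Part (b).** For $k=0$, the space $Z$ contains only constants, so $c(\cdot,z)=0$ for $z\in Z$. We can therefore define $\chi(t)\in Z^\perp$ by
$$\langle d\chi,dv\rangle=-c(Pu_{tt},v)\qquad\forall v\in V_r.$$
The elementwise Poincaré inequality gives $\delta\le Ch$. Testing with $\chi$ yields
$$\|d\chi\|_0\le\gamma\,\delta\,\eta(Pu_{tt})=O(h^{r+1}).$$
By the global Poincaré inequality, $\|\chi\|_H=O(h^{r+1})$. The same holds for $\chi_t$ and $\chi_{tt}$.

The sequence $e^m-\chi(t_m)$ satisfies (11) with right-hand side
$$(u_{tt}-\partial^2u+\partial^2\rho-\rho,\,v)+c\big(P(u_{tt}-\partial^2u),v\big)-(\partial^2\chi,v)_h.$$
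By hypothesis, $\|\rho\|$ and $\|\rho_{tt}\|$ are $O(h^{r+1})$. So for this sequence both $R$ and $\sqrt{\mathcal E^0}$ are $O(h^{r+1}+\Delta t^2)$. Apply (13), sum the increments $\Delta t\,w^m$, and add back $\chi$ and $\rho$. ∎

## 6. Raviart–Thomas and first-kind Nédélec elements

Let $V^-=\mathcal P_r^-\Lambda^k\subset V_r$, and let $J:V_r\to V^-$ be the canonical interpolant [19]. It is a projection, and $\|Jv\|\le C_J\|v\|$ on $V_r$ by scaling. Canonical interpolation commutes with $d$, and $dV_r\subset Y$. Hence $dJv=dv$. Define
$$\|w\|_-=\min\{\|v\|_h:\ v\in V_r,\ Jv=w\}.$$
Then $C_J^{-1}\|w\|\le\|w\|_-\le\sqrt{1+\gamma}\,\|w\|$.

**Theorem 5.** The inverse mass matrix of $(\cdot,\cdot)_-$ is a sum of vertex blocks with the sparsity described after (6). Replace $V_r$ and $(\cdot,\cdot)_h$ by $V^-$ and $(\cdot,\cdot)_-$. Then:

1. The solution of (8) is $(J\sigma_h,u_h,p_h)$.
2. The positive eigenvalues $\lambda_j^h$ are unchanged.
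3. The sequence $Ju_h^m$ solves (11) with load $(Jf_h,\cdot)_-$, where $f_h$ is computed from (4) with $\ell=(f(t_m),\cdot)$.

In particular, the convergence rates above are retained.

*Proof.* Let $J^\dagger w$ be the minimizer in the definition of $\|w\|_-$. It is $(\cdot,\cdot)_h$-orthogonal to $\ker J$. Hence for $v\in V_r$ and $w\in V^-$,
$$(Jv,w)_-=(v,J^\dagger w)_h,\qquad dJ^\dagger w=dw.\tag{14}$$

If $(v,\cdot)_h=\ell\circ J$, then (14) gives $(Jv,\cdot)_-=\ell$. So the inverse mass matrix is
$$\sum_a(JE_a)M_a^{-1}(JE_a)^{\mathsf T}.$$
The degrees of freedom of $J(\varphi_at)$ vanish on subsimplices not containing $a$, which gives the sparsity.

Statements 1 and 3 follow by testing (8) and (11) with $J^\dagger w$ and using (14). Statement 2 holds because $\min_{dw=g}\|w\|_-^2=q_h(g)$. Finally, for any field $F$ and any $v\in V_r$,
$$\|F-Jv\|\le(1+C_J)\min_{w\in V^-}\|F-w\|+C_J\|F-v\|.$$
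Together with (F1) and $dJv=dv$, this transfers the rates. ∎

## 7. Elasticity with symmetric stress

Let $n\ge2$ and consider
$$A\sigma=\varepsilon(u),\qquad -\operatorname{div}\sigma=f,\qquad u|_{\partial\Omega}=0.$$
Here $A$ is the isotropic compliance tensor with constant Lamé parameters $\mu>0$ and $\lambda\ge0$. Now let $V_m$ consist of all symmetric piecewise polynomial tensors of degree at most $m$ with continuous normal traction. Let $Y$ consist of the discontinuous vector fields of degree at most $r-1$.

Section 2 applies unchanged, with $\gamma=1+n/r$ for every $\lambda$. The method is
$$(\sigma_h,\tau)_h+\langle u_h,\operatorname{div}\tau\rangle=0,\qquad -\langle\operatorname{div}\sigma_h,y\rangle=\langle f,y\rangle\qquad\forall(\tau,y)\in V_r\times Y.$$

**Theorem 6.** For $r\ge n+1$, this method reduces to a symmetric positive definite displacement system that couples only cells sharing a vertex. With $C$ independent of $\lambda$,
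$$\|\sigma-\sigma_h\|_{H(\mathrm{div})}+\|u-u_h\|_{L^2}\le Ch^r\big(\|\sigma\|_{H^{r+1}}+\|u\|_{H^r}\big).$$

*Proof.* We use two published facts. First, $V_r$ contains the Hu–Zhang space, so $\operatorname{div}:V_r\to Y$ has a uniformly bounded right inverse [24]. Second, if $\operatorname{div}\tau=0$ and $\int_\Omega\operatorname{tr}\tau=0$, then $\|\tau\|_{L^2}\le C\|\operatorname{dev}\tau\|_{L^2}$ [25, Prop. 9.1.1].

Uniformly in $\lambda$,
$$\|\operatorname{dev}\tau\|_{L^2}^2\le2\mu\|\tau\|^2\le\|\tau\|_{L^2}^2.$$
Testing with the identity tensor shows that $\sigma$ and $\sigma_G$ have zero mean trace. Brezzi's theorem on that subspace gives the stated estimate for the Galerkin solution. The right inverse also gives $\delta\le C$. Moreover, (7) holds because $V_{r-1}$ contains the continuous piecewise polynomials.

The proof of Theorem 2 and the Darcy reduction apply with $d=-\operatorname{div}$ and $B=Y$. They give the reduced system, the bounds (9), and $\operatorname{div}e=0$ for $e=\sigma_h-\sigma_G$.

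It remains to bound $e$ in the unweighted norm. The identity tensor $I$ lies in $V_{r-1}\cap Z$. Theorem 1(b) gives $(\sigma_h,I)=(\sigma_h,I)_h=0$, so $\int_\Omega\operatorname{tr}e=0$. Therefore $\|e\|_{L^2}\le C\|e\|$, and (9) completes the proof. ∎

## References

1. I. Ambartsumyan, E. Khattatov, J. Nordbotten, I. Yotov, *A multipoint stress mixed finite element method for elasticity on quadrilateral grids*, arXiv:1811.01928.
2. F. Brezzi, M. Fortin, L. D. Marini, *Error analysis of piecewise constant pressure approximations of Darcy's law*, Comput. Methods Appl. Mech. Engrg. 195 (2006).
3. M. F. Wheeler, I. Yotov, *A multipoint flux mixed finite element method*, SIAM J. Numer. Anal. 44 (2006).
4. J. J. Lee, R. Winther, *Local coderivatives and approximation of Hodge Laplace problems*, arXiv:1610.07954.
5. H. Egger, B. Radu, *A second order multipoint flux mixed finite element method on hybrid meshes*, arXiv:1812.03938.
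6. H. Egger, B. Radu, *A second order finite element method with mass lumping for Maxwell's equations on tetrahedra*, arXiv:2002.05575.
7. A. Elmkies, P. Joly, *Éléments finis d'arête et condensation de masse pour les équations de Maxwell: le cas de dimension 3*, C. R. Acad. Sci. Paris Sér. I 325 (1997).
8. I. Ambartsumyan, E. Khattatov, J. J. Lee, I. Yotov, *Higher order multipoint flux mixed finite element methods on quadrilaterals and hexahedra*, Math. Models Methods Appl. Sci. 29 (2019).
9. J. J. Lee, *High order approximation of Hodge Laplace problems with local coderivatives on cubical meshes*, arXiv:1910.13059.
10. S. Geevers, W. A. Mulder, J. J. W. van der Vegt, *New higher-order mass-lumped tetrahedral elements for wave propagation modelling*, arXiv:1803.10065.
11. W. A. Mulder, *Quadrature rules for the mass and stiffness matrices of finite elements for the wave equation on the 2-, 3- and 4-simplex*, arXiv:2607.04995.
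12. J. Appleton, B. Helenbrook, *A high-order lower-triangular pseudo-mass matrix for explicit time advancement of hp triangular finite element methods*, arXiv:1906.10774.
13. L. Codecasa, B. Kapidani, J. Schöberl, M. Wess, *A higher-order dual cell method for time-domain Maxwell equations*, arXiv:2604.13921.
14. M. Campos Pinto, Y. Güçlü, *Broken-FEEC discretizations and Hodge Laplace problems*, arXiv preprint (2021).
15. O. A. Krzysik, B. S. Southworth, G. A. Wimmer, *Broken-space additive Schwarz mass inverse approximations and (block) preconditioning*, arXiv:2607.12138.
16. L. Diening, J. Storn, T. Tscherpel, *On the Sobolev and $L^p$-stability of the $L^2$-projection*, arXiv:2008.01801.
17. M. A. Schweitzer, *Variational mass lumping in the partition of unity method*, SIAM J. Sci. Comput. 35 (2013).
18. H. Egger, B. Radu, *A mass-lumped mixed finite element method for Maxwell's equations*, arXiv:1810.06243.
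19. D. N. Arnold, R. S. Falk, R. Winther, *Finite element exterior calculus: from Hodge theory to numerical stability*, Bull. Amer. Math. Soc. 47 (2010).
20. S. H. Christiansen, R. Winther, *Smoothed projections in finite element exterior calculus*, Math. Comp. 77 (2008).
21. E. Gawlik, M. Holst, M. Licht, *Local finite element approximation of Sobolev differential forms*, ESAIM Math. Model. Numer. Anal. 55 (2021).
22. R. Picard, *An elementary proof for a compact imbedding result in generalized electromagnetic theory*, Math. Z. 187 (1984).
23. D. Boffi, *Finite element approximation of eigenvalue problems*, Acta Numer. 19 (2010).
24. J. Hu, *Finite element approximations of symmetric tensors on simplicial grids in $\mathbb R^n$: the higher order case*, J. Comput. Math. 33 (2015).
25. D. Boffi, F. Brezzi, M. Fortin, *Mixed Finite Element Methods and Applications*, Springer, 2013.
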